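\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Concurrence and Sudden-Death Times of Spin Squeezing in the Quantum Kicked Top Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Vidal's conjectured formula for the concurrence of an arbitrary symmetric state of $N$ qubits. It turns the known equivalence of spin squeezing, negative correlations, and pairwise entanglement into an exact quantitative relation. With this formula we derive the large-$N$ dynamics of the squeezing parameters and the concurrence in the quantum kicked top. On typical chaotic orbits with Lyapunov exponent $\lambda$, Kitagawa--Ueda squeezing dies at time $\ln N/(4\lambda)$ and pairwise entanglement at time $\ln N/(3\lambda)$. In between, the maximal squeezing direction is the binormal of the unstable manifold. On quasi-periodic orbits the two times are of order $N^{1/4}$ and $N^{1/3}$, and entanglement is then reborn repeatedly near the extrema of the curvature of the invariant curve.
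\end{abstract}

\maketitle

\section{Introduction}

Pairwise entanglement in an ensemble of $N$ qubits is measured by the concurrence $C$~\cite{Wootters}. Experiments more easily reach the spin squeezing parameters, such as $\xi_{KU}^2$ of Kitagawa and Ueda~\cite{KU} and $\xi_T^2$, which comes from the inequalities of T\'oth \textit{et al.}~\cite{Toth}. For squeezed symmetric states of definite parity, $\xi_{KU}^2=1-(N-1)C$~\cite{WS}. For general symmetric states, Wang, Ma, Song, Zhang, and Wang~\cite{Source} proved that the minimal pairwise correlation is
\begin{equation}
\mathcal C_{\min}=\frac{\xi_T^2-1}{N-1}. \label{source}
\end{equation}
It is also known that $\mathcal C_{\min}<0$ if and only if $C>0$~\cite{KCL,Usha,Yin}.

These results decide whether $C$ vanishes. For its value, Vidal~\cite{Vidal} conjectured from special cases and numerical tests that every symmetric state satisfies
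\begin{equation}
\begin{split}
C&=\max\{0,\max_n E_n\},\\
E_n&=\frac{N^2-4\langle J_n^2\rangle-\sqrt{[N(N-2)+4\langle J_n^2\rangle]^2-[4(N-1)\langle J_n\rangle]^2}}{2N(N-1)},
\end{split}\label{vidal}
\end{equation}
where $J_n$ is the collective spin along the unit vector $n$. We know of no earlier proof. Here we prove Eq.~(\ref{vidal}), using the two-qubit normal form of Verstraete, Dehaene, and De Moor~\cite{VDD}. For $C>0$ we deduce
\begin{equation}
C^2\le\frac{1-\xi_T^2}{N-1}\le C , \label{bounds}
\end{equation}
and both bounds are attained for every $N$.

The quantum kicked top (QKT)~\cite{Haake} is a standard model for the effect of chaos on these quantities~\cite{WGSH}. Reference~\cite{Source} made three numerical observations at $N=50$. First, $\xi_T^2$ follows $1-(N-1)C$ closely, while $\xi_{KU}^2$ fails to do so under chaos. Second, chaos tilts the maximal squeezing direction out of the plane perpendicular to the mean spin. Third, entanglement sudden death (ESD) alternates with sudden birth (ESB) on regular orbits, whereas only ESD was seen on a chaotic one.

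The Gaussian theory of fluctuations relates the growth of squeezing to the classical instability~\cite{Alekseev,Lerose}. It cannot describe these effects, because in that theory the squeezing keeps growing and stays in the perpendicular plane. Beyond it, wave packets are known to bend and spread along classical curves~\cite{Silvestrov,Schubert}, and the geometry of separatrices has been used to estimate optimal squeezing times in integrable models~\cite{Munoz}. We build on this picture and prove, with controlled errors, that
\begin{equation}
\xi_{KU}^2\simeq\frac{k^2\Lambda^4}{2N}+\frac{k'^2\Lambda^6}{6N^2},\qquad
(N-1)C\simeq\max\Big\{0,\,1-\frac{k'^2\Lambda^6}{6N^2}\Big\}. \label{intro}
\end{equation}
Here $\Lambda$ is the classical stretching factor, $k$ is the geodesic curvature of the curve along which the packet spreads, and $k'$ is its derivative with respect to arc length. The range of validity is given in Eq.~(\ref{range}). We obtain a similar formula for $\xi_T^2$. The results give large-$N$ versions of the second and third observations, and show that the agreement in the first does not persist at large $N$.

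Section~II proves Eqs.~(\ref{vidal}) and (\ref{bounds}). Section~III sets up the QKT model and the semiclassical tools. Section~IV derives Eq.~(\ref{intro}) and the squeezing direction, and Sec.~V treats ESD and ESB. We conclude in Sec.~VI.

\section{Spin squeezing, pairwise correlations, and exact concurrence}

\subsection{Definitions}

Consider any state, pure or mixed, on the symmetric subspace of $N\ge2$ qubits. Its two-qubit reduced state $\rho$ is described by $m_\alpha=\langle\sigma_{1\alpha}\rangle$ and the real symmetric matrix $T_{\alpha\beta}=\langle\sigma_{1\alpha}\sigma_{2\beta}\rangle$. For a unit vector $n$, put $m_n=m\cdot n$, $T_n=n\cdot Tn$, and $\mathcal C_n=T_n-m_n^2$, so that $\mathcal C_{\min}=\min_n\mathcal C_n$. Since $2\langle J_n\rangle=Nm_n$ and $4\langle J_n^2\rangle=N+N(N-1)T_n$, we have
\begin{align}
V(n)&\equiv4(\Delta J_n)^2/N=1-m_n^2+(N-1)\mathcal C_n, \label{V}\\
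E_n&=\tfrac12\Big[1-T_n-\sqrt{(1+T_n)^2-4m_n^2}\Big].
\end{align}
The squeezing parameters are
\begin{equation}
\xi_{KU}^2=\min_{n\perp m}V(n),\qquad \xi_T^2=\min_n\,[V(n)+m_n^2].
\end{equation}
Let $l_1\ge l_2\ge l_3\ge l_4=0$ be the square roots of the eigenvalues of $\rho(\sigma_y\otimes\sigma_y)\rho^*(\sigma_y\otimes\sigma_y)$. As in Ref.~\cite{Source}, we write
\begin{equation}
C_1=l_1-l_2-l_3,\qquad C=\max\{0,C_1\},\qquad \xi_C^2=1-(N-1)C_1 .
\end{equation}

\subsection{Concurrence of an arbitrary symmetric state}

Introduce the matrices
\begin{equation}
R=\begin{pmatrix}1&m^T\\ m&T\end{pmatrix},\qquad \eta=\mathrm{diag}(1,-1,-1,-1).
\end{equation}
Thus $R_{\mu\nu}=\mathrm{tr}(\rho\,\sigma_\mu\otimes\sigma_\nu)$, which also makes sense for unnormalized $\rho$. The filtering $\rho\to(A\otimes A)\rho(A\otimes A)^\dagger$ with $A\in SL(2,\mathbb C)$ preserves the $l_i$ and sends $R$ to $\mathcal LR\mathcal L^T$, where $\mathcal L\eta\mathcal L^T=\eta$~\cite{VDD}. For real $c$, it therefore preserves the determinant and the positivity of $R-c\eta$.

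Suppose first that $\rho$ has rank three. The trace of the filtered state is at least a positive constant times $\|A\|^4$, so it has a minimum on $SL(2,\mathbb C)$. Stationarity at the minimum gives $m=0$, and a rotation then diagonalizes $T$. After normalization, the state is a mixture of the three triplet Bell states with weights $l_\alpha=(1-T_{\alpha\alpha})/2$, and
\[
R-c\eta=\mathrm{diag}(1-c,\ T_{11}+c,\ T_{22}+c,\ T_{33}+c).
\]
Both $R$ and the $l_i$ scale linearly with $\rho$. Hence, for the original state, the roots of $\det(R-c\eta)$ are
\begin{equation}
l_1+l_2+l_3,\qquad C_1,\qquad l_2-l_1-l_3,\qquad l_3-l_1-l_2, \label{roots}
\end{equation}
and $R-c\eta\ge0$ exactly when $C_1\le c\le l_1+l_2+l_3$.

On the other hand, $R-c\eta\ge0$ is equivalent to
\begin{equation}
(1-c)(T_n+c)-m_n^2\ge0\quad\text{for all }n. \label{schur}
\end{equation}
For $c<1$ this is the Schur complement criterion. For $c=1$ both conditions say $m=0$, and for $c>1$ both fail.

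At fixed $n$, Eq.~(\ref{schur}) says that $c$ lies between the two roots of a quadratic, of which the smaller is $E_n$. The intersection of these intervals is $[C_1,l_1+l_2+l_3]$. Comparing left endpoints gives
\begin{equation}
C_1=\max_nE_n . \label{exact}
\end{equation}
States of rank three are dense. By continuity, Eqs.~(\ref{roots}) and (\ref{exact}), and Eq.~(\ref{schur}) at $c=C_1$, extend to all ranks. Therefore \textit{Vidal's formula (\ref{vidal}) holds for every symmetric state, and $C_1$ is the least solution $c$ of Eq.~(\ref{schur}).}

\subsection{Bounds between spin squeezing and concurrence}

Let $C>0$. The product of the two roots in Eq.~(\ref{schur}) is $-\mathcal C_n$. At the maximizing direction in Eq.~(\ref{exact}) both roots are at least $C$, so $-\mathcal C_{\min}\ge C^2$. Next, Eq.~(\ref{schur}) at $c=C$ reads
\begin{equation}
(1-C)(\mathcal C_n+C)\ge Cm_n^2 . \label{second}
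\end{equation}
For $C<1$ this gives $-\mathcal C_{\min}\le C$. For $C=1$ we have $m=0$ and $\mathcal C_{\min}=-1$. Together with Eq.~(\ref{source}), this proves Eq.~(\ref{bounds}).

The lower bound is attained by the $W$ state, for which $C=2/N$ and $\mathcal C_{\min}=-4/N^2$. If the upper bound is attained, Eq.~(\ref{second}) forces $m_n=0$ at the minimizer of $\mathcal C_n$, so $\xi_T^2=\xi_{KU}^2$.

Conversely, let $\xi_T^2=\xi_{KU}^2<1$. Then some $n\perp m$ satisfies $Tn=\mathcal C_{\min}n$, and $(0,n)$ is a null vector of $R-c\eta$ at $c=-\mathcal C_{\min}>0$. The last two roots in Eq.~(\ref{roots}) are nonpositive, so $-\mathcal C_{\min}\ge C$. Thus, \textit{for $C>0$, the relation $\xi_T^2=1-(N-1)C$ holds if and only if $\xi_T^2=\xi_{KU}^2$.} The squeezed parity states of Ref.~\cite{WS} are examples.

For later use, substitute $\Xi=1-(N-1)c$ and Eq.~(\ref{V}) into Eq.~(\ref{schur}). For $N\ge3$, we find that $\xi_C^2$ is the largest $\Xi>2-N$ such that
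\begin{equation}
V(n)\ge\Xi\,(1-m_n^2)+\frac{(1-\Xi)^2}{N-2+\Xi}\,m_n^2\quad\text{for all }n. \label{var}
\end{equation}

\section{Quantum kicked top and its classical orbits}

The Floquet operator of the QKT is
\begin{equation}
U=\exp(-i\kappa J_z^2/N)\exp(-i\pi J_y/2),
\end{equation}
with fixed $\kappa\ne0$. Its classical limit is the area-preserving map $F$ of the unit sphere given by~\cite{Haake}
\begin{equation}
X_{t+1}\pm iY_{t+1}=(Z_t\pm iY_t)e^{\mp i\kappa X_t},\qquad Z_{t+1}=-X_t . \label{map}
\end{equation}
Let $|x\rangle$ be the coherent spin state along $x$. We fix $x_0$ and put
\begin{equation}
\psi_t=U^t|x_0\rangle,\quad x_t=F^t(x_0),\quad \Lambda_t=\|DF^t(x_0)\|,\quad L_t=\Lambda_t/\sqrt N .
\end{equation}
The quantity $L_t$ will be the length of the wave packet.

\subsection{Chaotic and quasi-periodic orbits}

We treat two kinds of orbits, and attach to each a curve $\gamma_t$ through $x_t$.

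An orbit is \textit{chaotic} if $t^{-1}\ln|DF^te_0|\to\lambda>0$ for some unit tangent vector $e_0$ at $x_0$. We take any smooth curve $\gamma_0$ tangent to $e_0$ and set $\gamma_t=F^t(\gamma_0)$.

An orbit is \textit{quasi-periodic} if it lies on a closed invariant curve $I=0$ near which there are smooth coordinates with
\begin{equation}
F(\theta,I)=\big(\theta+\omega+I+O(I^2),\ I+O(I^2)\big),\qquad \omega/2\pi\notin\mathbb Q . \label{kam}
\end{equation}
This is the Kolmogorov normal form of a KAM curve with nonzero twist, with $I$ scaled to make the twist one. We set $\theta_t=\theta_0+\omega t$ and $\gamma_t=\{\theta-\theta_t=tI\}$.

In both cases, let $e_t$ be the unit tangent of $\gamma_t$ at $x_t$, and let $e_t^\perp=x_t\times e_t$. A point $y$ near $x_t$ has coordinates $d_t(y)=(q,p)=(e_t\cdot y,\,e_t^\perp\cdot y)$. We write $M_t$ for the matrix of $DF^t(x_0)$ in these coordinates. Let $k_t$ be the geodesic curvature of $\gamma_t$ at $x_t$, and $k_t'$ its arc-length derivative. By the Frenet equations on the sphere, the function
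\begin{equation}
u_t=p-\tfrac12k_tq^2-\tfrac16k_t'q^3
\end{equation}
is $O(q^4)$ on $\gamma_t$. We often drop the index $t$.

We fix a small $\delta>0$ and consider only kicks with $\Lambda_t\le N^{1/2-\delta}$. All estimates are uniform over these kicks as $N\to\infty$. Constants $K$ may depend on $\kappa$, $x_0$, $\gamma_0$, and $\delta$. We write $A\lesssim B$ if $A\le K_\epsilon N^\epsilon B$ for every $\epsilon>0$, and call a quantity \textit{negligible} if it is $O(N^{-a})$ for every $a$. We also put $r=N^{-1/2+\epsilon}$, with arbitrary $0<\epsilon<\delta/2$.

\subsection{Quantum--classical correspondence for one kick}

For a real function $f$ on the sphere and a vector $\phi$, define the Toeplitz operator and the Husimi measure
\begin{equation}
\hat f=\frac{N+1}{4\pi}\int f(y)|y\rangle\langle y|\,dy,\qquad d\mu_\phi=\frac{N+1}{4\pi}|\langle y|\phi\rangle|^2dy .
\end{equation}
Then $\widehat{n\cdot y}=2J_n/(N+2)$ and $\|\hat f\phi\|^2\le\int f^2d\mu_\phi=\langle\phi|\widehat{f^2}|\phi\rangle$. We use the estimates
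\begin{equation}
\|\hat f\hat g-\widehat{fg}\|\le\frac KN\|f\|_{C^2}\|g\|_{C^2},\qquad
\|U^\dagger\hat fU-\widehat{f\circ F}\|\le\frac KN\|f\|_{C^3}. \label{egorov}
\end{equation}
The first is property (P3) of Ref.~\cite{CP}. Property (P2) there states that $[\hat f,\hat g]$ agrees with its Poisson-bracket term up to $KN^{-2}\|f\|_{C^3}\|g\|_{C^3}$. Integrating it along the twist gives the second estimate, since rotations act exactly and $4J_z^2=(N+2)[(N+3)\widehat{Z^2}-1]$.

We also use the standard all-orders version~\cite{Toeplitz}. Operators with a norm asymptotic expansion $\sum_{a\ge0}N^{-a}\hat f_a$, with smooth $f_a$, form an algebra $\mathcal A$ that is invariant under conjugation by $U$. Leading symbols $f_0$ multiply under products and are composed with $F$ under conjugation. In particular, $[\mathcal A,\mathcal A]\subset N^{-1}\mathcal A$.

Next we show that a kick is local. Let $Z$ be the height of $F(y)$ and $D=(J_z-NZ/2)/\sqrt N$. Completing the square gives $U|y\rangle=e^{-i\kappa D^2}|F(y)\rangle$ up to a phase. By Hoeffding's inequality, cutting off the function $e^{-i\kappa D^2}$ smoothly at $|D|\sim N^{\epsilon/3}$ has a negligible effect. Integration by parts shows that the Fourier transform of the cut-off function is negligible in $L^1$ beyond frequency $N^{2\epsilon/3}$. The remaining Fourier components are rotations by angles $o(r)$.

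Since $|\langle y'|y\rangle|\le e^{-N|y-y'|^2/8}$, it follows that $\langle y'|U|y\rangle$ is negligible for $|y'-F(y)|\ge r$. Let $S'$ be the $r$-neighborhood of $F(S)$. Splitting the coherent-state expansion of $\phi$ over $S$ and its complement $S^c$, we obtain
\begin{equation}
\mu_{U\phi}(S'^c)^{1/2}\le\mu_\phi(S^c)^{1/2}+(\text{negligible})\,\|\phi\| . \label{local}
\end{equation}
We say that $S$ \textit{carries} $\phi$ if $\mu_\phi(S^c)$ is negligible.

Finally, call $\phi$ a \textit{packet} at $x$ if $|\langle y|\phi\rangle|\le Ke^{-N|y-x|^2/K}$. The state $|x\rangle$ is a packet, and packets have bounded norm. For smooth $f$, the operator $\sqrt N(\hat f-f(x))$ maps packets at $x$ to packets at $x$, as one sees by convolving the two Gaussian bounds.

\section{Large-$N$ dynamics of spin squeezing and concurrence}

We first establish three properties for both kinds of orbits. Here $\phi$ is any packet at $x_0$.
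\begin{enumerate}
\item[(i)] For every $\epsilon>0$, the ball $|y-x_t|\le N^\epsilon L_t$ carries $U^t\phi$.
\item[(ii)] Both components of $(U^{-t}\hat d_tU^t-M_t\hat d_0)\phi$ have norm $\lesssim L_t^2$. The second row of $M_t$ is bounded.
\item[(iii)] We have $|k_t|,|k_t'|\lesssim1$ and $\|\hat u_t\psi_t\|\lesssim N^{-1/2}(\Lambda_t^{-1}+L_t)+L_t^4$.
\end{enumerate}
Property (iii) says that the state is confined to $\gamma_t$, within a width that can be far below that of a coherent state.

Property (i) controls Taylor remainders as follows. Suppose that $\|f\|_\infty\lesssim1$ and $\|u\|_{C^2}\lesssim1$, and that $|f|\lesssim|y-x_t||u|+|y-x_t|^4$ on the ball in (i). Equation~(\ref{egorov}) gives $\int u^2d\mu_{\psi_t}\lesssim\|\hat u\psi_t\|^2+N^{-1}$. Hence
\begin{equation}
\|\hat f\psi_t\|\lesssim L_t\big(\|\hat u\psi_t\|+N^{-1/2}\big)+L_t^4 . \label{rem}
\end{equation}

\subsection{Chaotic case}

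Let $a_s=|DF(x_s)e_s|$. In our coordinates $DF(x_s)$ is upper triangular, with diagonal $(a_s,1/a_s)$ and bounded entries. We have $a_0\cdots a_{s-1}=e^{\lambda s+o(s)}$ and $t=O(\ln N)$. Thus $a_s\cdots a_{t-1}=e^{\lambda(t-s)}N^{o(1)}$, uniformly for $s\le t$. Multiplying the triangular matrices gives
\begin{equation}
\|DF^{t-s}(x_s)\|\lesssim e^{\lambda(t-s)},\qquad \Lambda_t=e^{\lambda t}N^{o(1)}, \label{growth}
\end{equation}
and shows that the second row of $M_t$ is bounded.

By Eq.~(\ref{local}), $U^t\phi$ is carried by the endpoints of sequences with $|y_0-x_0|\le r$ and $|y_{s+1}-F(y_s)|\le r$. Linearizing each step, we get
\[
|y_t-x_t|\lesssim e^{\lambda t}r+\sum_{s<t}e^{\lambda(t-s)}\big(r+|y_s-x_s|^2\big).
\]
Since $e^{\lambda t}r\lesssim N^{-\delta/2}$, induction gives $|y_t-x_t|\lesssim e^{\lambda t}r$. This proves (i), as $\epsilon$ is arbitrary.

Next, $d_{s+1}\circ F-DF(x_s)d_s=O(|y-x_s|^2)$. By (i) and Eq.~(\ref{egorov}),
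\[
\big\|[U^\dagger\hat d_{s+1}U-DF(x_s)\hat d_s]U^s\phi\big\|\lesssim e^{2\lambda s}/N .
\]
Telescoping with Eq.~(\ref{growth}) bounds the norm in (ii) by $\sum_{s<t}e^{\lambda(t-s)}e^{2\lambda s}/N\lesssim L_t^2$.

For (iii), substituting the cubic graph of $\gamma_s$ into the Taylor expansion of $F$ gives
\[
k_{s+1}=a_s^{-3}k_s+O(1),\qquad k'_{s+1}=a_s^{-4}k'_s+O(1+k_s^2).
\]
Summing these recursions gives $|k_t|,|k_t'|\lesssim1$. Now expand $u_{s+1}\circ F$ in the coordinates $(q,u_s)$. It has no pure powers of $q$ of degree below four, because $F(\gamma_s)=\gamma_{s+1}$. So Eq.~(\ref{rem}) applies at time $s$ to $f=u_{s+1}\circ F-u_s/a_s$. With Eq.~(\ref{egorov}), the norms $z_s=\|\hat u_s\psi_s\|$ obey
\[
z_{s+1}\le(a_s^{-1}+N^\epsilon L_s)z_s+N^\epsilon(N^{-1/2}L_s+L_s^4),\qquad z_0\lesssim N^{-1/2}.
\]
Since $\sum_{s<t}N^\epsilon L_s=o(1)$, iteration proves (iii).

\subsection{Quasi-periodic case}

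In the coordinates of Eq.~(\ref{kam}), $DF^t$ is a shear of size $t$. Writing $y(\theta,I)$ for the point on the sphere, we have
\begin{equation}
\Lambda_t=t\beta(\theta_t)+O(1),\qquad \beta(\theta)=|\nabla I(x_0)|\,|\partial_\theta y(\theta,0)|>0 . \label{shear}
\end{equation}
The second row of $M_t$ is $O(1/t)$. Also, $k_t$ and $k_t'$ differ by $O(1/t)$ from the values $k(\theta_t)$ and $k'(\theta_t)$ for the invariant curve.

We first show that the strip $|I|\le2r$ carries $U^t\phi$. Extend $I$ smoothly to the sphere with no further zeros. Then $I\circ F-I$ is a smooth multiple of $I^2$, so $U^\dagger\hat IU\in\hat I+\mathcal A\hat I^2+N^{-1}\mathcal A$. Take the $i$th power and commute the factors $\hat I$ to the right. Each commutator replaces one $\hat I$ by $N^{-1}$, and so
\begin{equation}
U^\dagger\hat I^iU=\hat I^i+B_0\hat I^{i+1}+\sum_{a=1}^iN^{-a}B_a\hat I^{i-a},\qquad B_a\in\mathcal A . \label{power}
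\end{equation}

Let $\Pi$ be the spectral projector onto $|\hat I|\le r$. Put $\phi_s=(\Pi U)^s\Pi\phi$ and, for a fixed integer $l$,
\[
H_s=\max_{0\le i\le l}N^{i/2}\|\hat I^i\phi_s\| .
\]
The packet property bounds $H_0$. Since $\|\hat I^{i+1}\phi_s\|\le r\|\hat I^i\phi_s\|$, Eq.~(\ref{power}) gives $N^{i/2}\|\hat I^iU\phi_s\|\le(1+Kr)H_s$. Hence $H_{s+1}\le(1+Kr)H_s$, and $H_s$ stays bounded because $tr=o(1)$.

Each projection therefore removes a vector of norm at most $r^{-l}\|\hat I^lU\phi_s\|=O(N^{-l\epsilon})$. As $l$ is arbitrary, $U^t\phi-\phi_t$ is negligible. Moreover, for $|I(y)|\ge2r$,
\[
\big\|\Pi|y\rangle\big\|\le r^{-l}\big\|(\hat I-I(y))^l|y\rangle\big\|=O(N^{-l\epsilon}).
\]
This proves the claim. Inside the strip, each step of Eq.~(\ref{local}) changes $\theta-\theta_s$ by $O(r)$, and (i) follows.

Let $\vartheta_s$ equal $\theta-\theta_s$ in a fixed-size neighborhood of $x_s$, with uniformly bounded $C^3$ norm. On the strip the remainders in Eq.~(\ref{kam}) are $O(r^2)$. Applying Eq.~(\ref{egorov}) at each step and summing, we find
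\begin{equation}
\|(U^{-t}\hat IU^t-\hat I)\phi\|\lesssim\frac tN,\qquad
\|(U^{-t}\hat\vartheta_tU^t-\hat\vartheta_0-t\hat I)\phi\|\lesssim\frac{t^2}N . \label{linkam}
\end{equation}
The coordinates $d_t$ are linear in $(\vartheta_t,I)$ up to quadratic terms, so (ii) follows.

For $v=I-\vartheta_t/t$, Eq.~(\ref{linkam}) gives $\|\hat v\psi_t\|\lesssim N^{-1/2}/t+t/N$. The curve $\gamma_t$ is $v=0$, so $u_t$ is a bounded multiple of $v$ up to $O(|y-x_t||v|+|y-x_t|^4)$. Equation~(\ref{rem}) now gives (iii).

\subsection{Mean spin and variances}

From here on the two cases are treated together. Properties (i) and (ii) give
\begin{equation}
|m-x_t|\lesssim L^2 . \label{mean}
\end{equation}
Choose a unit tangent vector $n$ with $|M_t^Tn|=1/\Lambda$. By (ii), $|\sqrt{V(n)}-1/\Lambda|\lesssim\sqrt NL^2$. By Eq.~(\ref{mean}), making $n$ perpendicular to $m$ costs an error of the same order. This gives the short-time bound expected from the Gaussian theory,
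\begin{equation}
\xi_{KU}\le\Lambda^{-1}+o(1)\qquad(\Lambda\le N^{1/5}). \label{early}
\end{equation}

For later times we work in the range
\begin{equation}
N^\delta\le\Lambda\le N^{3/8-\delta},\qquad\text{or}\qquad N^\delta\le\Lambda\le N^{1/2-\delta}\ \text{ and }\ |k'|\ge\delta . \label{range}
\end{equation}
Put $Q=U^{-t}\hat qU^t/L$, and let $G$ be the first component of $M_t\hat d_0/L$. The first row of $M_t$ has length $\Lambda+O(1)$. In the state $|x_0\rangle$, therefore, $G$ is a normalized sum of $N$ independent signs, up to a factor $1+O(N^{-\delta})$.

Each vector $G^a|x_0\rangle$ is a packet. The operators $\hat q^{2a}$ and $\widehat{q^{2a}}$ are diagonal in the same basis, so Jensen's inequality gives $\hat q^{2a}\le\widehat{q^{2a}}$. Then (i) gives $\|Q^a|x_0\rangle\|\lesssim1$. By (ii),
\begin{equation}
\big|\langle x_0|Q^i-G^i|x_0\rangle\big|\le\sum_{a<i}\big\|Q^{i-1-a}|x_0\rangle\big\|\,\big\|(Q-G)G^a|x_0\rangle\big\|\lesssim L .
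\end{equation}
So the covariance matrix of $(Q,Q^2,Q^3)$ differs by $\lesssim N^{-\delta}$ from its value for a standard Gaussian variable, which is positive definite.

Let $(n_1,n_2,n_3)$ be the components of a unit vector $n$ in the frame $(e_t,e_t^\perp,x_t)$. Expanding $x_t\cdot y=\sqrt{1-q^2-p^2}$ gives
\begin{equation}
n\cdot(y-x_t)=n_1q+\tfrac12(kn_2-n_3)q^2+\tfrac16k'n_2q^3+n_2u_t+f,
\end{equation}
where $f$ obeys Eq.~(\ref{rem}) with $u=u_t$. By Eq.~(\ref{egorov}), $\widehat{q^i}=\hat q^i+O(1/N)$. The standard deviation is a seminorm. Hence, by (iii), keeping only the cubic polynomial in $\hat q$ changes $\sqrt{V(n)}$ by
\begin{equation}
\lesssim\Lambda^{-1}+L+\sqrt NL^4 . \label{error}
\end{equation}

For a standard Gaussian $Q$, the variables $Q$, $Q^2-1$, and $Q^3-3Q$ are uncorrelated, with variances $1$, $2$, and $6$. So $N$ times the Gaussian variance of the cubic polynomial is
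\begin{equation}
V_0(n)=\Lambda^2\tilde n_1^2+w(kn_2-n_3)^2+bn_2^2,\qquad
w=\frac{\Lambda^4}{2N},\quad b=\frac{k'^2\Lambda^6}{6N^2}, \label{V0}
\end{equation}
where $\tilde n_1=n_1+k'L^2n_2/2$. Note that $w=\Lambda^2L^2/2$ and $b\lesssim wL^2$. In particular $b\le w\le\Lambda^2$ for large $N$, which implies
\begin{equation}
V_0(n)\gtrsim b,\qquad V_0(n)\ge(1-o(1))\,b\,(n_1^2+n_2^2). \label{lower}
\end{equation}

In the first part of the range (\ref{range}), $\sqrt NL^4\le N^{-4\delta}$. In the second, $\sqrt NL^4\le KL\sqrt b\lesssim L\sqrt{V_0}$. In both, there is thus a $\delta'>0$ such that, uniformly in $n$,
\begin{equation}
\sqrt{V(n)}=\big[1+O(N^{-\delta'})\big]\sqrt{V_0(n)}+O(N^{-\delta'}). \label{VV0}
\end{equation}

\subsection{Squeezing parameters, concurrence, and squeezing direction}

We write $A\simeq B$ for $A=B+o(1+B)$.

For $n\perp m$, Eq.~(\ref{mean}) gives $|n_3|\lesssim L^2$. Dropping $n_3$ from $V_0$ then adds only an error of the size (\ref{error}). What remains is $\Lambda^2\tilde n_1^2+(wk^2+b)n_2^2$, with $\tilde n_1^2+n_2^2=1+o(1)$. Since $wk^2+b\ll\Lambda^2$, we get $\xi_{KU}^2\simeq wk^2+b$.

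For $\xi_T^2$ we minimize $V_0+n_3^2$ over all $n$. The variable $\tilde n_1$ decouples in the same way, leaving the least eigenvalue of
\begin{equation}
\mathcal M=\begin{pmatrix}wk^2+b&-wk\\-wk&w+1\end{pmatrix}.
\end{equation}

For $\xi_C^2$ we use Eq.~(\ref{var}), together with $|1-m_n^2-n_1^2-n_2^2|\lesssim L^2$. Take the direction with $\tilde n_1=0$ and $n_3=kn_2$. It has $|n_2|\gtrsim1$ and $V_0=bn_2^2$, so
\[
\xi_C^2\le\frac{V(n)}{1-m_n^2}\simeq b .
\]
For the opposite bound, fix a small $h>0$ and distinguish two cases.

If $b\le h$, take $\Xi=-h$. The sum of $V$ over three orthogonal axes is $N(1-|m|^2)+2$, and it diverges by Eq.~(\ref{VV0}). So the right side of Eq.~(\ref{var}) is negative for large $N$, and $\xi_C^2\ge-h$.

If $b>h$, take $\Xi=(1-h)b$. Equations~(\ref{lower}) and (\ref{VV0}) give $V=(1+o(1))V_0$. The right side of Eq.~(\ref{var}) equals $(1-h)b(n_1^2+n_2^2)$ up to an error $\lesssim bL^2+(1+b^2)/N$. By Eq.~(\ref{lower}) it is at most $(1-h+o(1))V_0$. Hence Eq.~(\ref{var}) holds for large $N$, and $\xi_C^2\ge(1-h)b$.

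As $h$ is arbitrary, we have proved that \textit{on every chaotic or quasi-periodic orbit, uniformly in the range (\ref{range}),}
\begin{equation}
\xi_{KU}^2\simeq wk^2+b,\qquad \xi_T^2\simeq\lambda_{\min}(\mathcal M),\qquad \xi_C^2\simeq b . \label{main}
\end{equation}
This contains Eq.~(\ref{intro}).

If in addition $\Lambda\ge N^{1/4+\delta}$, then $w$ exceeds $1+b$ by a power of $N$. The minimizer of $V+m_n^2$ must then have $\tilde n_1\to0$ and $kn_2-n_3\to0$. Also $\det\mathcal M=w(k^2+b)+b$ and $\mathrm{tr}\,\mathcal M=w(1+k^2)+b+1$. Therefore
\begin{equation}
\xi_T^2\simeq\frac{k^2+b}{1+k^2},\qquad n_{\rm opt}=\pm\frac{e_t^\perp+k\,x_t}{\sqrt{1+k^2}}+o(1). \label{tilt}
\end{equation}
Thus \textit{the maximal squeezing direction is the binormal of $\gamma_t$, and it leaves the plane perpendicular to the mean spin by the angle $\arctan|k|$.}

Geometrically, Kitagawa--Ueda squeezing is lost when the packet bends away from a great circle. Entanglement survives until it bends away from every plane, and the torsion of $\gamma_t$ has modulus $|k'|/(1+k^2)$.

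\section{Sudden death and sudden birth}

Since $\Lambda_t\to\infty$, there is a $t_0$, independent of $N$, with $\inf_{t\ge t_0}\Lambda_t>1$. Let $t_{KU}$ be the first kick $t\ge t_0$ with $\xi_{KU}^2\ge1$. Let $t_C$ be the first kick $t\ge t_0$ with $C=0$, or equivalently $\xi_T^2\ge1$. By Eq.~(\ref{early}), neither event occurs for large $N$ while $\Lambda\le N^{1/5}$. To locate them from Eq.~(\ref{main}), we must show that $k$ and $k'$ do not vanish too often.

\subsection{Nonvanishing of curvature and torsion}

We first show that $F^t$ never maps a circle into a plane for $t\ge2$. Parametrize the circle by $\cos\zeta$ and $\sin\zeta$. The coordinates $X_t,Y_t,Z_t$ of its images are then entire functions of $\zeta$.

Let $\mathcal T(g)$ be the Nevanlinna characteristic of $g$, considered as the radius tends to infinity. We use two standard facts~\cite{Clunie}. If $g$ is entire and nonconstant, then $\mathcal T(g)=o(\mathcal T(e^g))$. If $g$ is algebraic over $\mathbb C(g_1,\dots,g_l)$, then $\mathcal T(g)=O(1+\sum_i\mathcal T(g_i))$.

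Call $t$ \textit{good} if $X_t$ is nonconstant and $\mathcal T(Y_t),\mathcal T(Z_t)=O(\mathcal T(X_t))$. If $X_0$ is nonconstant, then $0$ is good. Otherwise $F$ rotates the circle rigidly onto one with constant $Z$, and $1$ is good.

For good $t$, Eq.~(\ref{map}) shows that $g=e^{i\kappa X_t}$ solves
\[
(Z_t-iY_t)g^2-2X_{t+1}g+(Z_t+iY_t)=0 .
\]
The leading coefficient is not identically zero, because $Y_t^2+Z_t^2=1-X_t^2$. The two facts give
\[
\mathcal T(Z_{t+1})=\mathcal T(X_t)=o(\mathcal T(X_{t+1})).
\]
Since $Y_{t+1}^2=1-X_{t+1}^2-Z_{t+1}^2$, the time $t+1$ is also good. If the image at time $t+1$ lay in a plane, it would lie on a circle with nonconstant $Z$. Then $X_{t+1}$ would be algebraic over $\mathbb C(Z_{t+1})$, contradicting the last display. The claim follows by induction.

Now let $\nu$ be any ergodic invariant probability measure of $F$ with positive entropy. Then $\nu$-almost every orbit is chaotic and has a smooth unstable manifold~\cite{Ruelle}, which we take as $\gamma_0$. The conditional measures of $\nu$ on these manifolds have no atoms~\cite{LY}. If the set of chaotic orbits has positive area, the area on it splits into ergodic components of this kind~\cite{Pesin}. The results below then hold for area-almost every chaotic initial point.

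Where $k'$ vanishes to infinite order, the unstable manifold has contact of infinite order with a circle. This cannot happen at both $x$ and $F^t(x)$ with $t\ge2$, since by analyticity $F^t$ would map the first circle into a plane. By Poincar\'e recurrence, such points have measure zero. All other zeros of $k$ and $k'$ are isolated on each unstable manifold, so they have measure zero as well. Hence
\begin{equation}
kk'\ne0\qquad\nu\text{-almost everywhere}. \label{nonzero}
\end{equation}
The same argument applies to an invariant curve (\ref{kam}) with the measure $d\theta/2\pi$.

\subsection{Chaotic case}

By Eq.~(\ref{growth}),
\[
w=e^{4\lambda t}N^{-1+o(1)},\qquad b=k'^2e^{6\lambda t}N^{-2+o(1)}.
\]
Fix a small $h>0$. Since $|k|,|k'|\lesssim1$, Eq.~(\ref{main}) excludes the first death before $(1-h)\ln N/(4\lambda)$, and the second before $(1-h)\ln N/(3\lambda)$.

By Eq.~(\ref{nonzero}), the set $\{|k|,|k'|\ge\delta\}$ has positive measure for small $\delta$. Birkhoff's theorem implies that almost every orbit visits it in each window $[(1+h)s,(1+2h)s]$ with $s$ large. At such a visit, $\xi_{KU}^2\to\infty$ if $s=\ln N/(4\lambda)$, and $\xi_C^2\to\infty$ if $s=\ln N/(3\lambda)$. Therefore, \textit{for $\nu$-almost every initial point,}
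\begin{equation}
t_{KU}=[1+o(1)]\frac{\ln N}{4\lambda},\qquad t_C=[1+o(1)]\frac{\ln N}{3\lambda}. \label{chaostimes}
\end{equation}
These are one half and two thirds of the Ehrenfest time $t_E=\ln N/(2\lambda)$.

For $(1+h)t_{KU}\le t\le(1-h)t_C$, Eqs.~(\ref{main}) and (\ref{tilt}) give
\begin{equation}
(N-1)C=1+o(1),\qquad 1-\xi_T^2=\frac1{1+k_t^2}+o(1).
\end{equation}
By Eq.~(\ref{nonzero}), $\xi_T^2$ and $\xi_C^2$ thus differ at order one at typical kicks of this window.

For $(1+h)t_C\le t\le(1-h)t_E$ and large $N$, Eq.~(\ref{main}) gives $C=0$ whenever $|k_t'|\ge\delta$. The other kicks have asymptotic frequency $\nu(|k'|<\delta)$, which tends to zero with $\delta$. Hence \textit{only $o(\ln N)$ of the kicks between $t_C$ and $t_E$ have $C>0$.}

ESD cannot be permanent at fixed $N$. In a finite-dimensional space $U^t$ returns arbitrarily close to the identity, so any state with $C>0$ is approximately revisited.

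\subsection{Quasi-periodic case}

By Eqs.~(\ref{shear}) and (\ref{main}), for bounded $\tau$ and within the range (\ref{range}),
\[
\xi_{KU}^2\simeq\tfrac12k^2\beta^4\tau^4\quad(t=\tau N^{1/4}),\qquad
\xi_C^2\simeq\tfrac16k'^2\beta^6\tau^6\quad(t=\tau N^{1/3}).
\]
Here $k$, $k'$, and $\beta$ are continuous functions on the invariant curve, evaluated at $\theta_t$. An irrational rotation visits every open arc with bounded gaps. Therefore, \textit{for every quasi-periodic orbit,}
\begin{equation}
\frac{t_{KU}}{N^{1/4}}\to\Big[\max_\theta\frac{k^2\beta^4}2\Big]^{-1/4},\qquad
\frac{t_C}{N^{1/3}}\to\tau_C=\Big[\max_\theta\frac{k'^2\beta^6}6\Big]^{-1/6}. \label{kamtimes}
\end{equation}
Both limits are finite by Eq.~(\ref{nonzero}).

Finally, fix $\tau_C<\tau_1<\tau_2$ and consider the window $\tau_1N^{1/3}\le t\le\tau_2N^{1/3}$. The invariant curve is closed, so $k$ has extrema, and $k'$ vanishes there. On a small arc about an extremum, $k'^2\beta^6\tau_2^6<3$. For large $N$, every visit to this arc within the window has $C>0$.

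On a small arc about the maximum of $k'^2\beta^6$, the quantity $k'^2\beta^6\tau_1^6$ exceeds $6$ by a fixed margin. Every visit to this arc within the window has $C=0$. Both arcs are visited with bounded gaps. Hence \textit{ESD and ESB alternate a number of times of order $N^{1/3}$ in every such window.}

\section{Conclusions}

We have proved Vidal's formula for the concurrence of all symmetric states. It yields the bounds (\ref{bounds}) and identifies exactly when $\xi_T^2=1-(N-1)C$. For the QKT we have expressed $\xi_{KU}^2$, $\xi_T^2$, the concurrence, and the maximal squeezing direction through the stretching, curvature, and torsion of a classical curve. The two death times are given by Eq.~(\ref{chaostimes}) on typical chaotic orbits and by Eq.~(\ref{kamtimes}) on quasi-periodic ones. After ESD, entangled kicks have vanishing frequency up to the Ehrenfest time in the first case, and positive frequency on the scale $N^{1/3}$ in the second.

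The dynamical results are asymptotic in $N$ and take the type of the classical orbit as a hypothesis. We have not treated elliptic fixed points or the dynamics beyond the Ehrenfest time.

\end{document}
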